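\documentclass[preprint,eqsecnum,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\cal T}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title{Good Time Functions and the Consistency of Evolving Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartle showed that the method of ``evolving constants'' can give one history two different probabilities. His examples use time functions that fail to increase along some classical trajectories or, for fields, surfaces that are not spacelike. We show that the inconsistency survives when both are excluded, and that it already affects alternatives at a single time. For particles whose potential obeys a one-sided growth condition, no neighborhood of Newtonian time admits a consistent quantization of position. This holds for every operator ordering, and even for positive operator valued measures. For a particle on a line in any smooth potential bounded below, and for a class of ordering rules that contains the usual ones, the failure is as large as possible. Two good time functions, uniformly close to Newtonian time, give the same alternative probabilities arbitrarily near one and zero. The same is true of histories. Requiring surfaces to be spacelike in spacetime or in superspace does not restore consistency in two solvable sectors of general relativity.
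\end{abstract}

\maketitle

\section{Introduction}

A generally covariant theory singles out no time variable, so its quantum dynamics has to be described relative to a chosen one \cite{Kuc92,Ish93}. In Rovelli's method of ``evolving constants'' \cite{Rov} the choice is a function $\T$ on phase space. The value of a quantity where a classical trajectory meets the surface $\T=\tau$ is a constant of the motion. It is promoted to an operator, whose spectral projections supply the probabilities.

Different time functions generally ask different questions, and it is no defect if the answers differ. But two level surfaces may coincide over part of their extent. An alternative located in that part is then one and the same alternative for both time functions. Hartle \cite{Har96} used this observation to test the method in parametrized non-relativistic quantum mechanics (PNRQM). He exhibited two time functions that place a pair of shared alternatives in opposite orders, so that the usual rule for histories yields two probabilities. He also noted that a history can be mistaken for a single-time alternative when both its regions lie on one surface.

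For a particle, these examples need ``bad'' time functions, whose level surfaces are crossed more than once by some trajectories. For a field, they need surfaces with timelike parts. Hartle recovered the usual theory by three restrictions: that time functions be good, that they define surfaces in the background spacetime, and that those surfaces be spacelike. The first and third can at least be formulated when geometry is dynamical. The second cannot, and his argument for it rested on how time intervals are measured rather than on consistency. He left open which restrictions would serve in general relativity.

Later work has clarified how predictions depend on the clock. Ma{\l}kiewicz and Miroszewski \cite{Mal15,MM17} showed that monotonic clocks can give very different position distributions, and can even make the spectrum of position discrete. H\"ohn and collaborators \cite{HV20,HSL21} constructed maps between the descriptions belonging to different clocks. The dependence of temporal order on the clock is discussed in Refs.~\cite{BL26,Ana26}. These works compare descriptions relative to different clocks. To our knowledge they do not decide whether good time functions can be made to agree on the alternatives that they share.

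In this paper we show that they cannot. The results go beyond Ref.~\cite{Har96} in three ways.
\begin{enumerate}
\item The inconsistency occurs for good time functions arbitrarily close to Newtonian time, together with any given number of derivatives. It occurs at a single time, so no law of state reduction is involved, and no operator ordering avoids it (Theorem 1).
\item For the usual ordering rules it is maximal. One alternative, or one history, receives probabilities arbitrarily near $1$ and $0$ (Theorem 2).
\item It persists when every surface is spacelike on every classical solution. The restriction to a background spacetime therefore cannot simply be dropped from Hartle's list.
\end{enumerate}

Two ideas are borrowed. The first is Hegerfeldt's \cite{Heg}, that positivity of the energy forbids the temporary confinement of a state. It underlies the theorems against relativistic localization \cite{Mal96,HC02}, where a classical speed limit is supplied by the light cone. A non-relativistic particle has no light cone, but we shall find that a momentum-dependent time function takes its place. The second is that classically exclusive conditions need not be represented by orthogonal projections, as in quantum backflow and its relatives \cite{BM94,Gou20,TLN23}. Here that effect is driven to its extreme by the choice of time function.

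Section II states the consistency condition. Section III proves that no neighborhood of Newtonian time satisfies it. Section IV determines the size of the inconsistency, for single times and for histories. Section V treats fields and general relativity, and Section VI contains our conclusions.

\section{Time Functions and Shared Alternatives}

In this section we say precisely what a consistent quantization is. We put $\hbar=1$ and fix a unit of length. The system has the constraint $p_t+h=0$, with
\begin{equation}
h=\frac{{\bf p}^2}{2m}+V({\bf x}),\qquad {\bf x}\in\R^d .
\end{equation}
The potential is smooth and bounded below. The classical motion then exists for all time, and $\hat h$ is essentially self-adjoint on $C_c^\infty(\R^d)$. We write $x$ and $p$ for the first co\"ordinate and its momentum. The only quantity to be measured is $x$.

A time function is a smooth function $\T(t,{\bf x},{\bf p})$ on the constraint surface. We call it {\it good} if, along every trajectory, $d\T/dt>0$ and $\T$ takes all real values. A level surface $\Sigma=\{\T=\tau\}$ will be called a {\it leaf}. Each trajectory meets it exactly once, and the value of $x$ there is the classical evolving constant $X_\Sigma$.

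For a Borel set $\Delta\subset\R$, the alternative $X_\Sigma\in\Delta$ occupies the region $\Sigma\cap\{x\in\Delta\}$. Two leaves {\it share} this alternative if
\begin{equation}
\Sigma\cap\{x\in\Delta\}=\Sigma'\cap\{x\in\Delta\}.
\end{equation}
The alternative is then realized by the same trajectories, at the same instants and positions, whichever leaf is used.

A {\it quantization} for a class of time functions assigns to each leaf of each member a positive operator valued measure $E_\Sigma$ on $\R$. That is, the operators $E_\Sigma(\Delta)$ are positive and countably additive, with $E_\Sigma(\R)=1$. Their expected values are the probabilities. The spectral measure of any self-adjoint ordering of $X_\Sigma$ is an example, but we do not assume that $E_\Sigma$ arises in this way. There are two requirements.

\medskip
\noindent(N) {\it Agreement with the usual theory.} On the leaf $t=s$, the measure is the usual one,
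\begin{equation}
P_\Delta(s)=e^{i\hat hs}\,1_\Delta(\hat x)\,e^{-i\hat hs}.
\end{equation}

\noindent(L) {\it Agreement on shared alternatives.} If $\Sigma$ and $\Sigma'$ share the alternative $\Delta$, then $E_\Sigma(\Delta)=E_{\Sigma'}(\Delta)$.

\medskip
Requirement (L) is Eq.~(6.4) of Ref.~\cite{Har96}. If it fails, there is a state in which one alternative has two probabilities. A class of time functions is {\it consistent} if it has a quantization obeying (N) and (L).

Good functions of $t$ and ${\bf x}$ alone form a consistent class, but for a trivial reason. The inequality $\partial_t\T+{\bf p}\cdot\nabla\T/m>0$ must hold for all ${\bf p}$, so $\nabla\T=0$ and every leaf is Newtonian. The question is whether momentum dependence can be allowed.

When histories are discussed we use the same rule as Hartle. If alternatives are represented by projections $P_0,\dots,P_N$ and occur in that order in $\tau$, the history has probability
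\begin{equation}
\|P_N\cdots P_1P_0\psi\|^2 .\label{hist}
\end{equation}
This rule plays no part in the next section.

\section{Time Functions Near Newtonian Time}

In this section we show that an arbitrarily small allowance of momentum dependence is already too much. Let ${\cal N}(\epsilon,r)$ be the class of good time functions for which $\T-t$ and all its partial derivatives of order at most $r$ are everywhere smaller than $\epsilon$ in absolute value. Put $\langle x\rangle=(1+x^2)^{1/2}$.

\medskip
\noindent{\bf Theorem 1.} {\it Suppose that $\partial V/\partial x\le C\langle x\rangle$ for some $C\geq0$. Then ${\cal N}(\epsilon,r)$ is inconsistent for every $\epsilon>0$ and every $r$.}
\medskip

By reflection, the condition $\partial V/\partial x\ge-C\langle x\rangle$ serves equally well. The theorem covers free particles, independent oscillators, an exponential wall, and any number of particles interacting through bounded forces.

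\subsection{A Classical Speed Limit}

Set
\begin{equation}
y=p/\langle x\rangle,\qquad u=\tanh y,\qquad \T_0=t+\delta u ,
\end{equation}
with $\delta>0$ small. On the leaf $\T_0=0$, fast particles moving right are observed slightly early, and fast particles moving left slightly late. A particle that is not far to the left on this leaf cannot be far to the left at any nearby Newtonian time, however fast it moves. We express this by joining the leaf to a Newtonian one.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. For $R\ge1$ and $|s|\le\delta/2$ define
\begin{equation}
\T_{R,s}=t+\chi(x/R)\,(\delta u+s).\label{hybrid}
\end{equation}
We first check that $\T_0$ and all the $\T_{R,s}$ lie in ${\cal N}(\epsilon,r)$, for one sufficiently small $\delta$.

Along a trajectory, with a dot denoting $d/dt$,
\begin{equation}
\dot y=-\frac{\partial_xV}{\langle x\rangle}-\frac{x}{\langle x\rangle}\frac{y^2}{m}.
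\end{equation}
Since $\cosh y\ge\max(1,|y|)$, it follows that $\dot u\ge-C-1/m$. Since $\tanh1>1/2$, we also have
\begin{equation}
p\,(\delta u+s)\ge\delta\langle x\rangle\,|y|\,\bigl(\tanh|y|-\tfrac12\bigr)\ge-\tfrac12\delta\langle x\rangle .
\end{equation}
The derivative of $\chi(x/R)$ is nonnegative, and $\langle x\rangle\le3R$ on its support. Hence
\begin{align}
\dot\T_{R,s}&=1+\delta\chi(x/R)\,\dot u+\frac{\chi'(x/R)}{mR}\,p\,(\delta u+s)\nonumber\\
&\ge1-\delta\Bigl(C+\frac1m+\frac{3\sup\chi'}{2m}\Bigr).
\end{align}
For small $\delta$ this is at least $1/2$, uniformly in $R$ and $s$. The same bound holds for $\dot\T_0$. All these time functions are therefore good.

Every derivative of $u$ is a finite sum of terms $b(x)\,y^n\tanh^{(l)}y$, where $l\ge1$ and $b$ is bounded with all its derivatives. Such terms are bounded. The derivatives of $\chi(x/R)$ are bounded uniformly in $R\ge1$. Thus $\T_0-t$ and $\T_{R,s}-t$, with their derivatives to order $r$, are $O(\delta)$ uniformly. This completes the check.

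\subsection{Quantum States Cannot Be Confined}

The quantum input is the following fact. Results of this kind go back to Masuda \cite{Mas67} and Hegerfeldt \cite{Heg}, and we include a proof.

\medskip
\noindent{\bf Lemma.} {\it If $e^{-i\hat hs}\psi$ vanishes on a fixed nonempty open set $\Omega\subset\R^d$ for all $s$ in an open interval, then $\psi=0$.}
\medskip

Add a constant to $V$ so that $\hat h\ge0$. For $\phi\in L^2(\Omega)$, the function $(\phi,e^{-i\hat hs}\psi)$ is analytic for ${\rm Im}\,s<0$ and continuous up to the real axis. It vanishes on an interval, so by the reflection principle it vanishes identically. It is the Fourier transform of the spectral measure of $\hat h$ between $\phi$ and $\psi$, and that measure is therefore zero. So $F(\hat h)\psi$ vanishes on $\Omega$ for every bounded Borel function $F$.

Now put $\psi_M=1_{[0,M]}(\hat h)\psi$ and
\begin{equation}
W(\lambda,\cdot)=\cosh\bigl(\lambda\sqrt{2m\hat h}\,\bigr)\psi_M ,\qquad\lambda\in\R .
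\end{equation}
This function vanishes on $\R\times\Omega$ and solves the elliptic equation
\begin{equation}
(\partial_\lambda^2+\nabla^2-2mV)W=0
\end{equation}
on $\R^{d+1}$. It is smooth by elliptic regularity. A solution of such an equation on a connected domain that vanishes on an open subset vanishes everywhere \cite{Aro57}. Hence $\psi_M=0$, and letting $M\to\infty$ proves the lemma.

\subsection{The Contradiction}

Suppose that a quantization of ${\cal N}(\epsilon,r)$ obeys (N) and (L). Let $E_0$ be the measure on the leaf $\T_0=0$.

By (\ref{hybrid}), the leaf $\T_{R,s}=s$ coincides with the leaf $\T_0=0$ where $x\ge-R$. It coincides with the leaf $t=s$ where $x\le-2R$. The two alternatives are disjoint on this one leaf, so their operators add up to at most the identity. By (L) and (N),
\begin{equation}
E_0\bigl([-R,\infty)\bigr)+P_{(-\infty,-2R]}(s)\le1\qquad\text{for }|s|\le\delta/2 .\label{excl}
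\end{equation}
If $E\ge0$, $P$ is a projection, and $E+P\le1$, then $PEP\le0$. This forces $E^{1/2}P=0$ and so $PE=0$.

Consequently every vector $\psi$ in the range of $E_0([-R,\infty))$ has the property that $e^{-i\hat hs}\psi$ vanishes on $x<-2R$ for $|s|\le\delta/2$. The lemma gives $\psi=0$. Thus $E_0([-R,\infty))=0$ for every $R\ge1$. Countable additivity gives $E_0(\R)=0$, which contradicts $E_0(\R)=1$. Theorem 1 is proved.

The theorem remains true if the Hilbert space is $L^2(\R^d)\otimes{\cal K}$, with $P_\Delta(s)$ acting trivially on ${\cal K}$. One applies the lemma to each component of $\psi$ along an orthonormal basis of ${\cal K}$. We shall use this in Section V.

\section{The Size of the Inconsistency}

Theorem 1 does not say how badly (L) fails, and a tiny discrepancy might be tolerated. In this section we show that for the usual ordering rules the discrepancy approaches one. We take $d=1$ and drop the growth condition on $V$.

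\subsection{Ordering Rules}

Label trajectories by their data $z=(x,p)$ at $t=0$, and let $x(t;z)$ be the position at time $t$. Any smooth function $\theta(z)$ defines a good time function $t-\theta(z)$. Its zero leaf has the evolving constant $X(z)=x(\theta(z);z)$.

We consider the ordering rules of Cohen \cite{Coh66},
\begin{equation}
\Op\bigl(e^{i(ax+bp)}\bigr)=\kappa(a,b)\,e^{i(a\hat x+b\hat p)} .
\end{equation}
Here $\kappa$ is any bounded continuous function with $\kappa(0,0)=1$ and $\kappa(-a,-b)=\kappa(a,b)^*$. The Weyl, symmetric, Born--Jordan and coherent state rules are all of this form. For real $G\in C_c^\infty(\R^2)$, the Fourier integral defines a bounded self-adjoint operator $\Op(G)$. The assumption of this section is

\medskip
\noindent(O) If $X_\Sigma=x+G$ with $G\in C_c^\infty(\R^2)$, then $E_\Sigma$ is the spectral measure of $\hat x+\Op(G)$.
\medskip

\noindent{\bf Theorem 2.} {\it Assume {\rm(O)} and let $\epsilon,\eta>0$. The following statements hold with good time functions that satisfy $|\T-t|<\epsilon$ everywhere.

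{\rm(a)} For every $N$ there are $N+1$ disjoint alternatives on one leaf, and a state, such that each alternative is shared with another leaf on which its probability exceeds $1-\eta$. In particular, some alternative has probability greater than $1-\eta$ for one time function and less than $\eta$ for another.

{\rm(b)} There are alternatives, represented according to {\rm(O)} by projections $P_0,\dots,P_N$, that lie on successive leaves of one time function in the order $0,\dots,N$ and of another in the opposite order. If each alternative keeps its projection, as in Ref.~\cite{Har96}, then in some state the rule {\rm(\ref{hist})} gives this history probability greater than $1-\eta$ for the first time function and less than $\eta$ for the second.}
\medskip

Both parts follow from one construction.

\subsection{Exclusive Alternatives with Prescribed Projections}

Let $\hat\xi,\hat k$ be a canonical pair. Let $w_0,\dots,w_N$ be any measurable functions of modulus one, and put
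\begin{equation}
Q_j=w_j(\hat k)\,1_{(0,1)}(\hat\xi)\,w_j(\hat k)^* .\label{Q}
\end{equation}
We shall construct alternatives whose projections approximate the $Q_j$ in the strong operator topology. They will all lie on one leaf, and they can also be placed on successive leaves in any order.

\medskip
\noindent{\it Step 1: Phases.} Any measurable function $v(k)$ of modulus one can be approximated in measure, on any bounded interval, by $\exp(i\int_{-\infty}^k g)$ with $g\in C_c^\infty(\R)$ and $g\le0$. To see this, approximate $v$ by a step function of modulus one. Produce each jump by lowering the phase through an angle between $0$ and $2\pi$ over a very short interval.

Put $v_j=e^{2ijk}w_j$. Apply this approximation to $v_0$ and to the ratios $v_j/v_{j-1}$, and form partial sums. We obtain functions in $C_c^\infty(\R)$ with
\begin{equation}
0\ge g_0\ge g_1\ge\dots\ge g_N ,\label{order}
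\end{equation}
such that $e^{i\Phi_j}$ approximates $v_j$, where $\Phi_j(k)=\int_{-\infty}^kg_j$. Now
\begin{equation}
\hat\xi+g_j(\hat k)=e^{i\Phi_j(\hat k)}\,\hat\xi\,e^{-i\Phi_j(\hat k)} .\label{conj}
\end{equation}
Let $I_j=(2j,2j+1)$. As the approximation improves, $e^{\pm i\Phi_j(\hat k)}$ converge strongly to $v_j(\hat k)^{\pm1}$. The factor $e^{2ij\hat k}$ translates $I_j$ to $(0,1)$. Therefore
\begin{equation}
1_{I_j}\bigl(\hat\xi+g_j(\hat k)\bigr)\longrightarrow Q_j\quad\text{strongly}.
\end{equation}

This is the source of the effect. Classically $g_j$ displaces $\xi$ in one direction only. The operator responds to $\Phi_j$ modulo $2\pi$, which can imitate any displacement. We now fix the $g_j$, with as much accuracy as is wanted, and put $B=\sup|g_N|$.

\medskip
\noindent{\it Step 2: Operators.} Take $R>2N+1+B$ and $L=R^{-1/2}$. For a momentum $q$ to be chosen in Step 4, introduce the canonical variables
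\begin{equation}
\xi=x/L,\qquad k=L(p-q).
\end{equation}
Choose $f\in C_c^\infty(\R)$ with $0\le f\le1$ and $f=1$ on $[-1,1]$. Define
\begin{equation}
Y_j=\xi+f(\xi/R)\,g_j(k),\qquad X_j=LY_j,\qquad\Delta_j=LI_j .
\end{equation}
Write $f(\xi)=\int da\,\tilde f(a)e^{ia\xi}$, and likewise for $g_j$. The operator that (O) assigns to $X_j$ is $L\hat Y_j$, where
\begin{equation}
\hat Y_j=\hat\xi+\int da\,db\;\tilde f(a)\,\tilde g_j(b)\,
\kappa\Bigl(\frac a{\sqrt R},\frac b{\sqrt R}\Bigr)\,e^{i(a\hat\xi/R+b\hat k)} .\label{Yhat}
\end{equation}
For every $R$ and $q$ we identify $\hat\xi,\hat k$ with one fixed canonical pair, by a boost and a dilation. Then (\ref{Yhat}) does not depend on $q$.

As $R\to\infty$ the integral is uniformly bounded, and by dominated convergence it tends strongly to $g_j(\hat k)$. So $\hat Y_j$ tends to (\ref{conj}) in the strong resolvent sense. Under such convergence, spectral projections on an interval converge strongly provided its endpoints are not eigenvalues of the limit (Ref.~\cite{RS}, Theorems VIII.24 and VIII.25). The operator (\ref{conj}) has no eigenvalues. Hence the projections
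\begin{equation}
P_j=1_{I_j}(\hat Y_j)
\end{equation}
approximate the $Q_j$ strongly, as well as we please. We now fix $R$.

\medskip
\noindent{\it Step 3: One function containing all the alternatives.} Because $R>2N+1+B$, the set on which $Y_j\in I_j$ is exactly
\begin{equation}
A_j=\{z:\ \xi+g_j(k)\in I_j\},
\end{equation}
and $Y_j=\xi+g_j(k)$ there. We construct a function $Y_*$ such that, for every $j$,
\begin{equation}
Y_*^{-1}(I_j)=A_j,\qquad Y_*=Y_j\ \text{ on }A_j .\label{star}
\end{equation}

Let $a_i(y)$ be smooth and nondecreasing, equal to $0$ for $y\le2i-1$ and to $1$ for $y\ge2i$. Let $\omega(y)$ be smooth, equal to $1$ for $y\le2N+1$ and to $0$ for large $y$, with $0\le\omega\le1$ and $B|\omega'|\le1/2$. With $g_{-1}=0$, put
\begin{equation}
\gamma(y,k)=\omega(y)\sum_{i=0}^N a_i(y)\,\bigl[g_i(k)-g_{i-1}(k)\bigr].
\end{equation}
This function has compact support and equals $g_j(k)$ for $y\in I_j$. By (\ref{order}), $\partial_y\gamma\le1/2$. The equation $\xi=y-\gamma(y,k)$ therefore has a unique smooth solution $y=Y_*(\xi,k)$. It satisfies (\ref{star}) and equals $\xi$ outside a compact set. Put $X_*=LY_*$.

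\medskip
\noindent{\it Step 4: Leaves.} Let $X$ be any of $X_0,\dots,X_N,X_*$. There is a constant $A$, independent of $q$, such that $|X-x|\le A$ and $X-x$ is supported inside the box $|x|<A$, $|p-q|<A$.

Let $F$ be the maximum of $|V'|$ on $[-4A,4A]$, and put $t_q=2mA/q$. Take $q>0$ so large that $A+Ft_q\le q/4$. Consider a trajectory that starts in the box. For $|t|\le t_q$, and as long as it stays in $[-4A,4A]$, its momentum lies between $3q/4$ and $5q/4$. It then moves at most $5A/2$, so it does stay in that interval.

Thus $x(t;z)-x$ has positive derivative on $[-t_q,t_q]$, and its range there contains $[-3A/2,3A/2]$. The equation
\begin{equation}
x(\theta;z)=X(z)
\end{equation}
has a unique solution $\theta(z)$ with $|\theta|<t_q$. It is smooth and vanishes where $X=x$, so it extends by zero outside the box.

We obtain good time functions $t-\theta_j(z)$ and $t-\theta_*(z)$. Their zero leaves $\Sigma_j$ and $\Sigma_*$ have evolving constants $X_j$ and $X_*$. By uniqueness and (\ref{star}), $\theta_j=\theta_*$ on $A_j$. So $\Sigma_j$ and $\Sigma_*$ share the alternative $\Delta_j$, and (O) gives $E_{\Sigma_j}(\Delta_j)=P_j$. We take $q$ large enough that $t_q<\epsilon/2$.

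\medskip
\noindent{\it Step 5: Any order.} Let $n(j)$ be a permutation of $0,\dots,N$. Choose a smooth function $\sigma(y)$, with $0\le\sigma\le N$, that equals $n(j)$ within distance $1/4$ of $I_j$. Choose $c>0$ with $(2N+1)c<\epsilon/2$. By continuity and a partition of unity, there is a smooth function $\rho(z)$ with $0<\rho<c$ such that
\begin{equation}
|x(t;z)-X_*(z)|<L/4\qquad\text{whenever }|t-\theta_*(z)|\le N\rho(z).\label{thin}
\end{equation}
Finally let $\beta$ be smooth and nondecreasing, with $\beta(S)=S$ on $[0,N]$ and $|\beta|\le N+1$. Define
\begin{equation}
S=\sigma(Y_*)+\frac{t-\theta_*}{\rho},\qquad\T=\rho S+(c-\rho)\,\beta(S).
\end{equation}
Along a trajectory $\dot\T\ge1$, so $\T$ is good. Moreover
\begin{equation}
|\T-t|=|\rho\sigma-\theta_*+(c-\rho)\beta|\le t_q+(2N+1)c<\epsilon .
\end{equation}

The leaf $\T=c\,n(j)$ is the surface $S=n(j)$, that is,
\begin{equation}
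t=\theta_*+\rho\,[\,n(j)-\sigma(Y_*)\,].
\end{equation}
On trajectories for which $Y_*$ is within $1/4$ of $I_j$, this leaf agrees with $\Sigma_*$. On all others, (\ref{thin}) shows that the position on the leaf is outside $\Delta_j$. The leaf therefore shares the alternative $\Delta_j$ with $\Sigma_*$ and with $\Sigma_j$. The time function $\T$ places the alternatives in the order $n(j)$, which completes the construction.

\subsection{Single Times and Histories}

Let $\phi$ be a unit vector supported in $0<\xi<1$.

For part (a) of Theorem 2, take every $w_j=1$. Then $Q_j\phi=\phi$, so we can arrange that $(\phi,P_j\phi)>1-\eta$ for all $j$. These are the probabilities on the leaves $\Sigma_j$. On $\Sigma_*$ the same $N+1$ alternatives are disjoint, and one of them has probability at most $1/(N+1)$. This last fact holds however $\Sigma_*$ is quantized. Taking $N+1>1/\eta$ proves (a).

For part (b), we drag the state by a sequence of projections in the manner of Ref.~\cite{AV80}. Let $[k]\in[0,2\pi)$ be $k$ modulo $2\pi$, and take
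\begin{equation}
w_j(k)=e^{ij[k]/N}.
\end{equation}
For any bounded function $w$ of period $2\pi$,
\begin{equation}
1_{(0,1)}(\hat\xi)\,w(\hat k)\,\phi=\Bigl(\frac1{2\pi}\int_0^{2\pi}w\,dk\Bigr)\phi .\label{mean}
\end{equation}
For $w=e^{ink}$ this holds because a nonzero integer translation moves $\phi$ off the interval. The general case follows by bounded convergence of Fej\'er means.

By (\ref{Q}) and (\ref{mean}), $Q_0\phi=\phi$ and $Q_{j+1}w_j(\hat k)\phi=\mu\,w_{j+1}(\hat k)\phi$, where $\mu$ is the mean of $e^{-i[k]/N}$. Hence
\begin{equation}
\|Q_N\cdots Q_0\phi\|^2=\Bigl[\frac{\sin(\pi/N)}{\pi/N}\Bigr]^{2N}\longrightarrow1\qquad(N\to\infty).
\end{equation}
On the other hand $w_N=e^{ik}$ has mean zero, so $Q_N\phi=0$ and
\begin{equation}
\|Q_0\cdots Q_N\phi\|^2=0 .
\end{equation}
Fix $N$ large. Finite products of projections respect strong convergence, so the same two values are approximated with $P_j$ in place of $Q_j$. Step 5, with $n(j)=j$ and with $n(j)=N-j$, supplies the two time functions. This proves (b).

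The states just used have high momentum, which is what keeps $\T$ close to $t$. For a free particle, if closeness is not required, {\it every} state will do. Suppose that $x+g(p)$ is represented by $\hat x+g(\hat p)$, as it is in the Weyl, symmetric and Born--Jordan rules. Omit the cutoff $f$ and put $\xi=(x-x_0)/L$, $k=Lp$, with $x_0$ and $L$ arbitrary and $\Delta_j=x_0+LI_j$. In Step 1 choose the $g_j$ to vanish near $k=0$. Step 4 is replaced by the formula $\theta=m(X-x)/p$, and the rest is unchanged. Any given state is as close as we like to one supported in $0<\xi<1$, for suitable $x_0$ and $L$. Both discrepancies therefore approach one in that state.

\subsection{Localized Deformations}

Theorem 1 used deformations of the Newtonian leaves that extend to arbitrarily large momenta. Suppose instead that each leaf $\T=\tau$ agrees with $t=\tau$ outside a compact set of trajectories. Two such leaves can share a nonempty alternative only if they have the same $\tau$, as one sees at large momentum. Then (N) and (L) can be met artificially, by ignoring the deformation and setting $E_\Sigma(\Delta)=P_\Delta(\tau)$.

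Weyl ordering does not permit this escape. {\it If $\kappa=1$ and $\theta\in C_c^\infty(\R^2)$, the leaves $t=\theta(z)$ and $t=0$ satisfy {\rm(L)} if and only if their evolving constants $X$ and $x$ are equal.}

Sufficiency is immediate. For necessity, put $G=X-x$, and let $M$ bound $|x|$ and $|X|$ on the support of $\theta$. The two leaves share every alternative contained in $|x|>M$. By (L), the operators $\hat x+\Op(G)$ and $\hat x$ have the same spectral projections on that range. Hence $\Op(G)$ annihilates all wave functions supported there, and its kernel
\begin{equation}
\frac1{2\pi}\int dp\;G\Bigl(\frac{x+x'}2,p\Bigr)e^{ip(x-x')}
\end{equation}
vanishes for $|x'|>M$. At fixed $x+x'$ the kernel is an entire function of $x-x'$. It therefore vanishes identically, and $G=0$.

\section{Spacelike Surfaces}

In this section we examine whether requiring leaves to be spacelike can replace the restriction to a fixed background.

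\subsection{Many-Fingered Times}

Consider a free massive scalar field on a flat spacetime whose spatial sections are circles. A leaf of a good many-fingered time function assigns a Cauchy surface to each classical solution. In Hartle's consistent class, that surface is spacelike and is the same for all solutions. Let us keep the first condition and drop the second.

One normal mode of the field is a harmonic oscillator, with amplitude $Q(t)$ and momentum $\Pi(t)$. Fock space factors as $L^2(\R)\otimes{\cal K}$, where ${\cal K}$ describes the other modes. Let $t+D(Q,\Pi)$ be any of the time functions of Section III for this oscillator. At each point $x$ of the circle define
\begin{equation}
\T(x)=t(x)+D\bigl(Q(t(x)),\Pi(t(x))\bigr).
\end{equation}
On each solution, $\T(x)=\tau$ with constant $\tau$ is a flat slice $t={\rm const}$. These slices foliate spacetime, and they are within $\epsilon$ of the slices $t=\tau$. Only the instant assigned to a given $\tau$ depends on the solution.

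Take as alternatives the ranges of $Q$ on the assigned slice. Theorem 1, with the spectator factor ${\cal K}$, applies word for word. Thus {\it the class of good time functions whose leaves are spacelike on every solution is inconsistent}. So is the much smaller class with flat leaves uniformly close to the inertial ones.

\subsection{General Relativity}

When geometry is dynamical, ``spacelike'' can refer either to the metric of each solution or to the DeWitt metric on superspace. Each meaning can be tested in a solvable sector of the vacuum theory.

For the first, consider the polarized Gowdy spacetimes on the three-torus \cite{Gow74,CCM06}. In the areal time $t>0$, their local degrees of freedom form a field obeying
\begin{equation}
\partial_t^2\varphi+t^{-1}\partial_t\varphi-\partial_\vartheta^2\varphi=0
\end{equation}
on a circle with co\"ordinate $\vartheta$. The spatial average $Q$ of $\varphi$ moves as a free particle in the time $\ln t$. Take any quantization in which this mode is an ordinary Schr\"odinger particle forming a tensor factor of the Hilbert space. The time functions of Section III, with $\ln t$ in place of $t$, assign to each solution a surface of constant areal time. That surface is a spacelike Cauchy surface for the metric of that solution. Theorem 1 shows that no extension of the quantization to these time functions obeys (L).

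For the second meaning, consider the expanding Bianchi I spacetimes in Misner's variables $\alpha$ and $\beta=(\beta_+,\beta_-)$ \cite{Mis69}. The constraint is
\begin{equation}
p_\alpha+|{\bf p}|=0,\qquad{\bf p}\ne0,
\end{equation}
and the DeWitt metric is conformal to $-d\alpha^2+d\beta^2$. The trajectories are null lines, so this is a favorable case: they never leave the light cone of superspace. In the usual quantization, $\alpha$ is the time, $\hat h=|\hat{\bf p}|$ on $L^2(\R^2)$, and alternatives are regions of the $\beta$ plane.

Let $\zeta(\beta)$ be smooth, equal to $0$ for $|\beta|\le1$ and to $1$ for $|\beta|\ge2$. For $s\neq0$ with $|s|\sup|\nabla\zeta|<1$, the time function
\begin{equation}
\T=\alpha-s\,\zeta(\beta)
\end{equation}
is good, and its leaves are spacelike surfaces in superspace. The leaf $\T=0$ shares the alternative $|\beta|\le1$ with $\alpha=0$, and the alternative $|\beta|\ge2$ with $\alpha=s$.

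Suppose (N) and (L) held. As in (\ref{excl}), the two projections would be orthogonal. So $e^{-is|\hat{\bf p}|}\phi$ would have compact support for every $\phi$ supported in the unit disc. Choose $\phi$ with $\int\phi\ne0$. Both functions would have smooth Fourier transforms, and their ratio $e^{-is|{\bf p}|}$ would be smooth at ${\bf p}=0$, which it is not. The pair of time functions $\alpha$ and $\T$ is therefore inconsistent.

This last argument is just the familiar instantaneous spreading of positive-frequency waves \cite{Heg}. Its interest here is that it confirms, in this model, Hartle's expectation that a restriction to spacelike surfaces in superspace would not suffice.

\section{Conclusions}

For the systems covered by Theorem 1, three demands on PNRQM are incompatible. They are agreement with the usual theory on Newtonian leaves, agreement on shared alternatives, and freedom to deform the time function by a uniformly small amount. In particular, no restriction that admits $t$ and is stable under such deformations can make the method of evolving constants consistent. Goodness is not enough, and neither is goodness combined with closeness to Newtonian time.

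Any one of the demands can be given up. One may keep only the Newtonian leaves. One may abandon (N) and use the coherent state measure
\begin{equation}
E_\Sigma(\Delta)=\int_{X_\Sigma\in\Delta}\frac{d^{2d}z}{(2\pi)^d}\,|z\rangle\langle z| ,
\end{equation}
which obeys (L) for all good time functions but blurs even the Newtonian predictions. Or one may abandon (L) and regard the entire leaf as part of the specification of a measurement. The maps between clocks of Refs.~\cite{HV20,HSL21} do not rely on (L) and are not contradicted. Theorem 2 shows what this third course costs. With the usual orderings, an alternative can change from nearly certain to nearly impossible when the leaf is altered only on trajectories that do not realize it.

We have not determined what restrictions, if any, would serve in full general relativity. We have shown that the two natural versions of the spacelike condition fail in sectors where the question can be posed exactly. In our view, this indicates that a consistent theory will need either a preferred time or a notion of alternative that does not depend on cutting phase space into leaves.

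\end{document}
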